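\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cyl}[1]{\langle #1\rangle}

\begin{document}

\title[Good potentials by counting loops]{Good potentials for almost
isomorphism, by counting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle, Buzzi and G\'omez showed that bounded relatively regular
potentials on countable state Markov shifts have unique, fully supported
equilibrium measures, which correspond under almost isomorphism. We give a
short self-contained proof, using weighted periodic orbits in place of
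transfer operators and cohomology. The proof covers a larger class of
potentials. This also repairs one clause of the original statement, which
fails because almost isomorphism does not preserve dependence on the future
alone.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A directed graph with countably many vertices defines a \emph{countable
state Markov shift}. This is the set $S$ of its bi-infinite vertex paths,
with the product topology and the left shift, which is also written $S$.
Its entropy $h(S)$ is the supremum of the entropies $h_\mu(S)$ of its
invariant Borel probabilities.

STANDING CONVENTION: every Markov shift below has an irreducible graph and
finite entropy.

Boyle, Buzzi and G\'omez introduced \emph{almost isomorphism} in
\cite{BBG1}, where they used it to classify mixing strongly positive
recurrent shifts by entropy. An almost isomorphism gives a shift-commuting
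map on the points in which a certain word recurs. This map can destroy
H\"older continuity and summable variations. In \cite{BBG2} they therefore
measured the variations of a potential only on blocks that begin and end
with prescribed words, and so defined the \emph{relatively regular}
potentials. Their main theorem says that almost isomorphism identifies the
bounded relatively regular potentials of two shifts, together with their
unique, fully supported equilibrium measures.

Their proof recodes the shift and replaces the potential by a cohomologous
one-sided potential. It then takes uniqueness from Buzzi and Sarig
\cite{BS}, and a weak equilibrium measure from Sarig's
Ruelle--Perron--Frobenius theory \cite{Sarig}. Further lemmas compare
pressures and show that the weak equilibrium measure is a true one. The
underlying theory has since been extended by Daon \cite{Daon} to two-sided
Walters potentials, and by Littin Curinao, Corredor Rinc\'on and Beltr\'an
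\cite{LCB} to almost additive sequences. These works also rest on transfer
operators and on conformal or almost conformal measures.

In this paper we argue directly. Normalize the pressure to be zero, fix a
word $W$, and give each loop $u$ from $W$ to $W$ the weight $w(u)$ of its
periodic orbit. Positive recurrence says that the loops of length $n$ have
total weight of order $1$. Sorting the loops of length $2n$ by the first
return loop $a$ that covers their midpoint gives
\[
\sum_a |a|\,w(a)<\infty .
\]
This inequality does three things. It makes the weighted periodic orbits
tight, so that they accumulate on a Gibbs measure for the first return map.
It makes the mean return time finite. Finally, it bounds the partition
functions on the other side of an almost isomorphism. Jensen's inequality
then shows that the Gibbs measure is the only equilibrium measure. We quote
no result of thermodynamic formalism, only textbook measure theory and
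ergodic theory.

The general plan (periodic orbits, Gibbs bounds, ergodicity, and an entropy
estimate for singular measures) is due to Bowen \cite{Bowen}, and its last
step goes back to Adler and Weiss \cite{AW}. Non-uniform and non-compact
versions of it appear in \cite{CT,CTW}. Gibbs measures for a first return
map are a standard tool \cite{PSZ}, and Iommi and Yayama \cite{IY}
constructed Gibbs measures for almost multiplicative weights on countable
alphabets. The midpoint count is adapted from renewal theory
\cite[Ch.~XIII]{Feller}. Lemma \ref{coding} is a version of the coding step
in \cite[Sec.~5]{BBG2}. Our contribution is the short route through these
ideas.

One clause of the theorem in \cite{BBG2} is false as stated. The class used
there includes some potentials only because they depend on the future
alone, and this property is not invariant (Remark \ref{onesided}). We prove
all the other assertions for the original class, and the whole theorem for
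the larger class in which the restriction to the future is dropped.

Section \ref{sec:statement} contains the definitions and Theorem
\ref{main}. Uniqueness is treated in Section \ref{sec:uniqueness},
existence in Section \ref{sec:existence}, and the correspondence in Section
\ref{sec:correspondence}.

\section{Statement of result}\label{sec:statement}

The definitions follow \cite{BBG2}. For a bounded Borel function $f$ on $S$
and an invariant probability $\mu$, put
\[
P(S,f,\mu)=h_\mu(S)+\int f\,d\mu,\qquad P(S,f)=\sup_\mu P(S,f,\mu).
\]
The \emph{pressure} $P(S,f)$ is finite, and a measure attaining it is an
\emph{equilibrium measure}. The number $P(S,f,\mu)$ is the average of its
values on the ergodic components of $\mu$ \cite{Walters}. So the supremum
may be taken over ergodic measures, and almost every ergodic component of
an equilibrium measure is an equilibrium measure.

Write $x[i,j]=x_i\cdots x_j$ and $f_n=\sum_{i=0}^{n-1}f\circ S^i$. An
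\emph{$S$-word} is a nonempty block of a point of $S$. It \emph{occurs} in
$x$ \emph{at $i$} if it equals a block $x[i,j]$. The cylinder $[W]$
consists of the points in which $W$ occurs at $0$. For a nonempty set $\cW$
of $S$-words, $S_\cW$ consists of the points in which words of $\cW$ occur
at arbitrarily large positive and negative positions. We write $S_W$ for
$S_{\{W\}}$. An ergodic measure with $\mu[W]>0$ has $\mu(S_W)=1$.

\begin{definition}
Let $\psi:R\to T$ be a one-block code between Markov shifts, that is, a map
given by a function on vertices. A $T$-word $M$ is \emph{magic} for $\psi$
if $T_M\subset\psi(R)$ and there is an integer $I$ with the following
property: if $\psi z$ and $\psi z'$ carry the same block $MCM$ on $[s,t]$,
then $z$ and $z'$ agree on $[s+I,\,t-|M|+I]$. An \emph{almost isomorphism}
is a pair of injective one-block codes $\varphi:R\to S$ and $\psi:R\to T$,
each with a magic word.
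\end{definition}

Put $\gamma=\psi\circ\varphi^{-1}:\varphi(R)\to\psi(R)$. This map commutes
with the shifts. It is a Borel isomorphism of Borel sets, as is any
injective Borel map from a Polish space onto its image
\cite[15.2]{Kechris}. Two functions on subsets of $S$ are \emph{somewhere
equivalent} (s.e.) if they are defined and equal on some $S_W$. A
\emph{mod-s.e.\ bijection} between two families of functions is a bijection
between their sets of s.e.\ classes.

\begin{definition}\label{variations}
For $p\ge0$, we write $f\in\cE_p(S,\cW)$ if there are numbers
$\omega_1\ge\omega_2\ge\dots\ge0$ with $\sum_n n^p\omega_n<\infty$ such
that
\[
|f(x)-f(y)|\le\omega_m+\omega_n
\]
whenever $x[-m,n]=y[-m,n]$, the block $x[-m,-1]$ begins with a word of
$\cW$, and the block $x[1,n]$ ends with a word of $\cW$.
\end{definition}

The local partition functions are
\[
Z_n(S,f,U)=\sum_{x\in[U],\ S^nx=x}e^{f_n(x)} .
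\]
We call $f$ \emph{positive recurrent} if, for every $S$-word $U$, the
numbers $Z_n(S,f,U)e^{-nP(S,f)}$ stay bounded away from $0$ and $\infty$
for large $n$ (see Remarks \ref{someword} and \ref{oneword}).

\begin{definition}
$\cE_p^\flat(S)$ is the set of bounded, Borel, positive recurrent functions
$f$ for which there is a set $\cW$ such that $f\in\cE_p(S,\cW)$ and every
ergodic equilibrium measure of $f$ is carried by $S_\cW$.
\end{definition}

The class $\cE^\flat(S)$ of \emph{bounded relatively regular} functions in
\cite{BBG2} is the union of $\cE_1^\flat(S)$ and the set of those
$f\in\cE_0^\flat(S)$ that depend only on $x_0,x_1,\dots$. Thus
\[
\cE_1^\flat(S)\subset\cE^\flat(S)\subset\cE_0^\flat(S).
\]

\begin{theorem}\label{main}
Let $p\ge0$.
\begin{enumerate}
\item Each $f\in\cE_p^\flat(S)$ has exactly one equilibrium measure
$\mu_f$. This measure is ergodic, has full support, and depends only on the
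s.e.\ class of $f$.
\item For any almost isomorphism of $S$ and $T$, the rule
$f\mapsto f\circ\gamma^{-1}$ induces a mod-s.e.\ bijection
$\gamma:\cE_p^\flat(S)\to\cE_p^\flat(T)$. It preserves pressure, and
$\gamma\mu_f=\mu_{\gamma f}$.
\end{enumerate}
\end{theorem}

Compare this with \cite[Theorem 2.6]{BBG2}. The case $p=0$ gives existence,
uniqueness, full support and $\gamma\mu_f=\mu_{\gamma f}$ for every
$f\in\cE^\flat(S)$. The case $p=1$ gives $\gamma f\in\cE^\flat(T)$ for
$f\in\cE_1^\flat(S)$. The only remaining assertion is that
$\gamma f\in\cE^\flat(T)$ also for the one-sided functions in
$\cE_0^\flat(S)$. The next remark disproves it.

\begin{remark}\label{onesided}
Let $S=T=\{0,1\}^\Z$, let $R$ be the two-block presentation, and let
$\varphi(ab)=a$ and $\psi(ab)=b$. Every word is magic, with $I=0$ and $I=1$
respectively, and $\gamma$ is the shift. Put
\[
f(x)=\sum_{k\ge0}(k+1)^{-3}x_k,\qquad \beta=\sum_{k\ge1}k^{-3}.
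\]
Then $f\in\cE_0(S,\{0,1\})$. It has the same invariant integrals and
periodic sums as $\beta x_0$. So $P(S,f)=\log(1+e^\beta)$, and
$Z_n(S,f,U)e^{-nP(S,f)}$ is a positive constant for $n\ge|U|$. Hence
$f\in\cE^\flat(S)$.

Suppose $g=f\circ\gamma^{-1}$ on some $T_U$. Changing $y_{-1}$ keeps $y$ in
$T_U$ and changes $g(y)$ by $1$, so $g$ is not one-sided. Next, given a
word $V$ and $n\ge|V|$, take $y,y'\in T_U$ with $V$ at both ends of
$[-n,n]$, such that $y-y'$ is the indicator function of $[n+1,2n]$. Then
$g(y)-g(y')\ge n(2n+2)^{-3}$. This forces $\sum n\omega_n=\infty$ in
Definition \ref{variations}. So $g\notin\cE^\flat(T)$.
\end{remark}

\begin{remark}\label{someword}
In \cite{BBG2}, the bounds defining positive recurrence at some word and at
every word are treated as equivalent. They are not, and the theorem cannot
hold with an arbitrary single word. On $\{0,1,2\}^\Z$, let $f=-1/d$ on the
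orbit of $(10^{d-1})^\infty$ for each $d\ge2$, and let $f=-2$ elsewhere.
Then $f\in\cE_1(S,\{2\})$. For ergodic $\mu$, the number $P(S,f,\mu)$ is
some $-1/d$ or is at most $\log3-2<0$. So $P(S,f)=0$ and there is no
equilibrium measure, although $e^{-1}\le Z_n(S,f,1)\le2$ for $n\ge2$. A
single word \emph{of $\cW$} does suffice; see Remark \ref{oneword}.
\end{remark}

Theorem \ref{main} will follow from Propositions \ref{unique}, \ref{exist}
and \ref{corresp}.

\section{Uniqueness}\label{sec:uniqueness}

In this section and the next, $f\in\cE_0(S,\cW)$ is bounded and Borel, and
$W\in\cW$ is fixed. We assume nothing about $P(S,f)$. The symbol $\asymp$
means equality up to a factor bounded away from $0$ and $\infty$. The
positive constants $c,C$, and those implicit in $\asymp$ and $O(1)$, do not
depend on the loops, points or integers being varied.

A \emph{loop} is a block $u$, possibly empty, such that $uW$ is an $S$-word
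beginning with $W$. In other words, a loop runs from the start of one
occurrence of $W$ up to the start of another. By the Markov property, a
concatenation of loops is a loop. For $n\ge1$, the map $u\mapsto u^\infty$
is a bijection from the loops of length $n$ to the points of $[W]$ fixed by
$S^n$. Define
\[
w(u)=\exp f_{|u|}(u^\infty),\qquad w(\emptyset)=1 .
\]

\begin{definition}
An invariant probability $\mu$ is \emph{Gibbs at $W$} if $\mu(S_W)=1$ and
$\mu[uW]\asymp w(u)$ for all loops $u$.
\end{definition}

\begin{proposition}\label{unique}
Suppose $\mu$ is Gibbs at $W$. Then $\mu$ is ergodic and fully supported,
and $P(S,f,\mu)=0$. Every other ergodic $\mu'$ with $\mu'[W]>0$ satisfies
$P(S,f,\mu')<0$.
\end{proposition}

The regularity of $f$ enters only through the following estimate.

\begin{lemma}\label{distortion}
For loops $u,v$ and $x\in[uW]$,
\[
f_{|u|}(x)=\log w(u)+O(1)\qquad\text{and}\qquad w(uv)\asymp w(u)w(v).
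\]
\end{lemma}

\begin{proof}
Let $n=|u|\ge1$, $L=|W|$ and $y=u^\infty$. The points $x$ and $y$ agree on
$[0,n+L-1]$, and $W$ occurs in both at $0$ and at $n$. For $L\le i<n$,
Definition \ref{variations} gives
$|f(S^ix)-f(S^iy)|\le\omega_i+\omega_{n+L-1-i}$. Hence
\[
|f_n(x)-f_n(y)|\le2L\sup|f|+2\sum_i\omega_i .
\]
For the second claim, apply the first to $(uv)^\infty\in[uW]$ and to
$S^{|u|}(uv)^\infty\in[vW]$.
\end{proof}

Call a nonempty loop $a$ \emph{prime} if $W$ occurs in $aW$ only at the two
ends, and let $\cL$ be the set of prime loops. Cutting at the starts of the
occurrences of $W$ factors each loop uniquely into primes. It also
identifies $A=[W]\cap S_W$ with the full shift $\cL^\Z$. The first return
time $r$ to $A$ is the length of coordinate $0$, and the first return map
$\sigma=S^r$ is the shift on $\cL^\Z$. If $u$ has $k$ prime factors, then
$\cyl u=A\cap[uW]$ is the cylinder that prescribes those factors in
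coordinates $0,\dots,k-1$. Let $\xi_k$ be the partition of $A$ into these
cylinders.

We use the standard facts on induced maps, due to Kac and Abramov
\cite{Abramov,Petersen}. The map $\mu\mapsto m=\mu(\,\cdot\mid A)$ is a
bijection from the invariant probabilities on $S_W$ to the
$\sigma$-invariant probabilities on $A$ with $\int r\,dm<\infty$. One
measure is ergodic if and only if the other is, and in that case
\begin{equation}\label{abramov}
P(S,f,\mu)=\mu(A)\Big(h_m(\sigma)+\int F\,dm\Big),
\qquad F(x)=f_{r(x)}(x).
\end{equation}
Here $F$ is integrable, because $|F|\le r\sup|f|$.

\begin{proof}[Proof of Proposition \ref{unique}]
By irreducibility, every $S$-word occurs in some loop. So $\mu$ has full
support. Put $\nu=\mu(\,\cdot\mid A)$, so that $\nu\cyl u\asymp w(u)$.

By Lemma \ref{distortion},
$\nu\cyl{uv}\ge c\,\nu\cyl u\,\nu\cyl v$. Summing over cylinders gives
$\nu(B\cap B')\ge c\,\nu(B)\nu(B')$ whenever $B$ depends on finitely many
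negative coordinates and $B'$ on finitely many nonnegative ones. Let $E$ be
a $\sigma$-invariant set. Approximate $E$ and $E^c$ in measure by sets
depending on finitely many coordinates, and translate these to obtain such
$B$ and $B'$. In the limit, $0\ge c\,\nu(E)\nu(E^c)$. So $\nu$ and $\mu$
are ergodic.

Now let $\mu'$ be ergodic with $\mu'[W]>0$, and put
$m=\mu'(\,\cdot\mid A)$. On a cell $\cyl u$ of $\xi_k$ we have
$\sum_{i<k}F\circ\sigma^i=f_{|u|}=\log\nu\cyl u+O(1)$. Integration gives
\begin{equation}\label{energy}
k\int F\,dm=\sum_{D\in\xi_k}m(D)\log\nu(D)+O(1).
\end{equation}
By Jensen's inequality,
$H_m(\xi_1)\le-\sum_{D\in\xi_1}m(D)\log\nu(D)<\infty$. So the
Kolmogorov--Sinai theorem applies to the generator $\xi_1$, and
\[
h_m(\sigma)=\lim_k\tfrac1kH_m(\xi_k)=\inf_k\tfrac1kH_m(\xi_k).
\]
For $m=\nu$, the sum in \eqref{energy} is $-H_\nu(\xi_k)$. Dividing by $k$
and using \eqref{abramov}, we get $P(S,f,\mu)=0$.

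If $m\ne\nu$, these two ergodic measures are mutually singular. Let
$0<\epsilon<1$. Approximating a separating set and translating, we find $k$
and a union $B$ of cells of $\xi_k$ with $m(B)>1/2$ and $\nu(B)<\epsilon$.
Use \eqref{energy}, and then Jensen's inequality on $B$ and on $B^c$:
\begin{align*}
k\Big(h_m(\sigma)+\int F\,dm\Big)
&\le\sum_{D\in\xi_k}m(D)\log\frac{\nu(D)}{m(D)}+O(1)\\
&\le m(B)\log\nu(B)+\log2+O(1)\ \le\ \tfrac12\log\epsilon+O(1).
\end{align*}
This is negative for small $\epsilon$, so $P(S,f,\mu')<0$ by
\eqref{abramov}.
\end{proof}

\section{Existence}\label{sec:existence}

We keep the notation of Section \ref{sec:uniqueness} and put
$Z_n=\sum_{|u|=n}w(u)$, the sum being over loops. Thus $Z_0=1$, and
$Z_n=Z_n(S,f,W)$ for $n\ge1$.

\begin{proposition}\label{exist}
Suppose $Z_n\asymp1$ for $n\ge n_0$. Then there is a measure that is Gibbs
at $W$. Moreover,
\begin{equation}\label{allorbits}
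\sup_{n\ge1}\ \sum_{x\in S_W,\ S^nx=x}e^{f_n(x)}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{distortion} gives $Z_nZ_{n_0}\le CZ_{n+n_0}$. So $Z_n$ is
bounded above for all $n\ge0$.

A loop of length $2n$ is uniquely of the form $uav$, where $u,v$ are loops,
$a$ is prime, and $|u|\le n<|u|+|a|$. If $|a|\le n-n_0$, then $|u|$ can
take $|a|$ values, and for each of them $|u|,|v|\ge n_0$. Therefore
\[
Z_{2n}\ \ge\ c\sum_{\substack{a\in\cL\\ |a|\le n-n_0}}w(a)
\sum_{n-|a|<i\le n}Z_iZ_{2n-i-|a|}
\ \ge\ c'\sum_{\substack{a\in\cL\\ |a|\le n-n_0}}|a|\,w(a).
\]
Letting $n\to\infty$ gives
\begin{equation}\label{key}
\sum_{a\in\cL}|a|\,w(a)<\infty .
\end{equation}

For $n\ge1$, let $\nu_n=\sum_{|u|=n}w(u)\,\delta_{u^\infty}$, a measure on
$A$ of mass $Z_n$. It is $\sigma$-invariant, since $\sigma$ permutes the
points of $A$ fixed by $S^n$ and preserves $f_n$ on them. For a loop $u$
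with $|u|\le n$,
\begin{equation}\label{finitegibbs}
\nu_n\cyl u=\sum_{|v|=n-|u|}w(uv)\asymp w(u)Z_{n-|u|}.
\end{equation}
If $a$ is prime and $|a|>n$, then $\nu_n\cyl a=0$. So
$\nu_n\cyl a\le Cw(a)$ for all $n$ and all $a\in\cL$. Each point counted in
\eqref{allorbits} is uniquely $S^ix$ with $x\in A$ and $0\le i<r(x)$. Hence
the sum there equals $\sum_a|a|\,\nu_n\cyl a$, which is bounded by
\eqref{key}.

Since $\sum_a w(a)<\infty$, the coordinate marginals of the probabilities
$\nu_n/Z_n$, $n\ge n_0$, are tight. These probabilities are therefore tight
on $\cL^\Z$ with its product topology. By Prokhorov's theorem, a
subsequence converges weakly to a $\sigma$-invariant probability $\nu$.
Cylinders are open and closed, so \eqref{finitegibbs} gives
$\nu\cyl u\asymp w(u)$ for all loops $u$. By \eqref{key},
$\int r\,d\nu<\infty$. Thus $\nu=\mu(\,\cdot\mid A)$ for an invariant
probability $\mu$ on $S_W$, and $\mu$ is Gibbs at $W$.
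\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $f\in\cE_p^\flat(S)$, with its set $\cW$. Subtract a constant so that
$P(S,f)=0$. For each $W\in\cW$, Propositions \ref{exist} and \ref{unique}
give a fully supported ergodic equilibrium measure $\mu_W$, which is the
only ergodic equilibrium measure charging $[W]$. By full support, all the
$\mu_W$ coincide. Every ergodic equilibrium measure charges some $[W]$ with
$W\in\cW$, so there is only one. By ergodic decomposition there is no other
equilibrium measure.

Suppose $f,f'\in\cE_p^\flat(S)$ agree on $S_U$. Both $\mu_f$ and $\mu_{f'}$
are carried by $S_U$. So $P(S,f)=P(S,f',\mu_f)\le P(S,f')$, and the reverse
inequality holds by symmetry. Hence $\mu_f=\mu_{f'}$.
\end{proof}

\begin{remark}\label{oneword}
Given $W\in\cW$ and any $S$-word $U$, choose a loop $u$ at $W$ containing
$U$. Prefixing $u$ to the loops of length $n$ and shifting gives
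$Z_{n+|u|}(S,f,U)\ge c\,Z_n(S,f,W)$, with $c$ independent of $n$. So the
recurrence bounds at one word of $\cW$ imply the lower bound at every word,
and the upper bound at every word of $\cW$. These are the only bounds on
$f$ that we use. Theorem \ref{main} therefore also holds if positive
recurrence is required at just one word of $\cW$.
\end{remark}

\section{Correspondence}\label{sec:correspondence}

Fix an almost isomorphism $\varphi:R\to S$, $\psi:R\to T$.

\begin{proposition}\label{corresp}
For each $f\in\cE_p^\flat(S)$ there is $g\in\cE_p^\flat(T)$ such that
$g=f\circ\gamma^{-1}$ s.e., $P(T,g)=P(S,f)$, and $\mu_g=\gamma\mu_f$.
\end{proposition}

We first record how words pass through $\gamma$. The lemma also holds with
$S$ and $T$ exchanged.

\begin{lemma}\label{coding}
For each $S$-word $W$ there are a $T$-word $V$ with $T_V\subset\psi(R)$ and
an integer $j\in[0,|V|-|W|]$ such that the following hold for
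$y,y'\in\psi(R)$.
\begin{enumerate}
\item If $V$ occurs in $y$ at $i$, then $W$ occurs in $\gamma^{-1}y$ at
$i+j$. In particular, $\gamma^{-1}(T_V)\subset S_W$.
\item If $V$ occurs in $y$ at $i$ and at $i'\ge i$, and $y'$ agrees with
$y$ on $[i,i'+|V|-1]$, then $\gamma^{-1}y$ and $\gamma^{-1}y'$ agree on
$[i+j,\,i'+j+|W|-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be magic for $\psi$, with integer $I$. A code with a magic word has
dense image, so there are $R$-words $\tilde W,\tilde M$ with
$\varphi\tilde W=W$ and $\psi\tilde M=M$. Choose an $R$-word
$\tilde V=\tilde MB\tilde WB'\tilde M$ with $|B|,|B'|\ge|I|$. Put
$V=\psi\tilde V$ and $j=|M|+|B|$. Then $T_V\subset T_M\subset\psi(R)$.

In (2), the common block has the form $MCM$. So $\psi^{-1}y$ and
$\psi^{-1}y'$ agree on $[i+I,\,i'+|V|-1-|M|+I]$, which contains the stated
interval. Now apply the one-block code $\varphi$. For (1), use (2) with
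$i'=i$ and $y'=\psi z$, where $\tilde V$ occurs in $z$ at $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corresp}]
We may assume $P(S,f)=0$. Take a word $W$ from the set $\cW$ of $f$, and
take $V$ and $j$ from Lemma \ref{coding}. Fix a periodic point $z\in[V]$.
For a point $y\in T$ containing $V$, define $\rho y\in T_V$ as follows. If
$V$ has a last occurrence in $y$, at $i$, replace $y[i,\infty)$ by
$z[0,\infty)$. If it has a first occurrence, at $i$, replace
$y(-\infty,i-1]$ by $z(-\infty,-1]$. The Borel map $\rho$ fixes the points
of $T_V$, and it changes no block that begins and ends with $V$. Put
\[
g(y)=\begin{cases}
f(\gamma^{-1}\rho y)&\text{if $V$ occurs in $y$,}\\
-h(T)-1&\text{otherwise.}
\end{cases}
\]
Then $g$ is bounded and Borel, and $g=f\circ\gamma^{-1}$ on $T_V$.

We first check that $g\in\cE_p(T,\{V\})$. Suppose $y[-m,n]=y'[-m,n]$, where
$y[-m,-1]$ begins with $V$ and $y[1,n]$ ends with $V$. The same is then
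true of $\rho y$ and $\rho y'$. Put $j'=|V|-|W|-j$. By Lemma \ref{coding},
$\gamma^{-1}\rho y$ and $\gamma^{-1}\rho y'$ agree on $[-m+j,n-j']$. This
block begins with a copy of $W$ in negative coordinates and ends with one
in positive coordinates. Hence
\[
|g(y)-g(y')|\le\omega_{m-j}+\omega_{n-j'}\le\omega'_m+\omega'_n,
\qquad\omega'_n=\omega_{\max(1,\,n-|V|)},
\]
and $\sum n^p\omega'_n<\infty$.

Next we show that $Z_n(T,g,U)\asymp1$ for large $n$, for each $T$-word $U$.
The set $[U]$ contains at most $e^{nh(T)}$ points fixed by $T^n$. Indeed,
if $N$ such points are given, their blocks on $[0,n-1]$ can be concatenated
freely, and this produces an invariant measure of entropy $\frac1n\log N$.
So the periodic points that do not contain $V$ contribute at most $e^{-n}$
to $Z_n(T,g,U)$. The others lie in $T_V$, and $\gamma^{-1}$ injects them
into $S_W$, preserving periods and weights. Their contribution is bounded
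by \eqref{allorbits}.

For the lower bound, extend $U$ to the right to a word $U'$ containing $V$.
Apply Lemma \ref{coding} to $U'$ with $S$ and $T$ exchanged, obtaining an
$S$-word $W'$ and an integer $k$. The map $x\mapsto T^k\gamma x$ injects
the periodic points of $[W']$ into $[U']\cap T_V$, preserving periods and
weights. So $Z_n(T,g,U)\ge Z_n(S,f,W')$, which is bounded away from $0$ for
large $n$.

Propositions \ref{exist} and \ref{unique} now apply to $T$, $g$ and $V$.
They give an ergodic measure $\mu$ on $T_V$ with $P(T,g,\mu)=0$, while
$P(T,g,\mu')<0$ for every other ergodic $\mu'$ charging $[V]$. If
$\mu'[V]=0$, then $P(T,g,\mu')\le-1$ by the definition of $g$. Therefore
$P(T,g)=0$, $g\in\cE_p^\flat(T)$ and $\mu_g=\mu$. Finally, $\gamma^{-1}\mu$
is an invariant probability on $S$ with
$P(S,f,\gamma^{-1}\mu)=P(T,g,\mu)=0$. So $\gamma^{-1}\mu=\mu_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
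By Lemma \ref{coding}, each $S_W$ contains some $\gamma^{-1}(T_V)$, and
each $T_V$ contains some $\gamma(S_{W'})$. So $f\mapsto f\circ\gamma^{-1}$
and $g\mapsto g\circ\gamma$ are well defined and mutually inverse on s.e.\
classes. Apply Proposition \ref{corresp} to $\gamma$ and to $\gamma^{-1}$.
\end{proof}

\end{document}
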